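# Thouless pumps driven by random and by arbitrarily strong onsite disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Thouless pump moves an integer charge per cycle, and onsite disorder normally destroys it. Numerical work has shown that a quasiperiodic onsite potential can instead switch a pump on, within a narrow window of strengths. We prove that neither quasiperiodicity nor a narrow window is needed. A zero-mean random potential, correlated over two unit cells, induces a quantized single-cycle pump in the Rice-Mele chain, and we obtain its whole phase diagram in closed form. For convex cycles, disorder that is independent from cell to cell can never do this while keeping a gap. With longer correlations, the pumping window of a fixed cycle can be made arbitrarily wide. If only every second intracell bond is driven, the pump sets in at an explicit threshold and survives at every larger disorder strength. All results hold for the infinite chain.

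*Introduction.-* Slow periodic driving of a one-dimensional insulator transports a quantized charge [1,2], as has been observed with ultracold atoms [3]. The quantization tolerates weak disorder, but it is lost when disorder closes the gap [4].

Disorder can also create topology, as in the topological Anderson insulator [5]. For pumps, this was first seen with an onsite quasiperiodic potential and a sequence of two loops [6,7]. Single-loop pumps were then induced by quasiperiodic hopping [7–9]. Padhan and Mishra [10] obtained a single-loop pump from onsite disorder. For a cell-wise staggered quasiperiodic potential of strength $\lambda$, they found numerically that a trivial cycle pumps one particle when $0.5\lesssim\lambda\lesssim1$.

These single-loop examples, and those reviewed in Ref. [11], use quasiperiodic modulation and stop working at strong disorder. Wu *et al.* searched for a version with random hopping and found none [7]. Related results concern other settings. Quasiperiodicity can protect an already nontrivial pump after its gap closes [12], and static topological phases can be induced by binary hopping disorder or persist at strong disorder [13]. Bal proved that certain random potentials induce gapped topological phases in two-dimensional continuum models, in a homogenization limit [14]. To our knowledge, two questions have remained open. Can random onsite disorder induce a quantized single-loop pump? And must an induced pump break down as the disorder grows?

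In this work we show that the first answer is yes and the second is no. Our tool is an operator identity that controls the gap of each disorder realization, with no averaging and no Born approximation. We also prove that the potential of Ref. [10] itself induces a pump at weak coupling.

*Model.-* We consider spinless fermions on the infinite Rice-Mele (RM) chain [15],

$$
H=-\sum_j\big(t\,c^\dagger_{jA}c_{jB}+c^\dagger_{j+1,A}c_{jB}+{\rm H.c.}\big)+\sum_j\big[(V_{jA}+\Delta)n_{jA}+(V_{jB}-\Delta)n_{jB}\big]. \tag{1}
$$

The intercell hopping is the unit of energy. We work with the single-particle operator, fill the states below $E=0$, and call $H$ gapped if $0$ is not in its spectrum. The standard cycle is

$$
t=J-\delta_0\cos\tau,\qquad \Delta=\Delta_0\sin\tau,\qquad \delta_0,\Delta_0>0, \tag{2}
$$

with extreme hoppings $t_{\min}=J-\delta_0$ and $t_{\max}=J+\delta_0$. The clean chain pumps nothing if $t_{\max}<1$.

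The disorder is built from four-site blocks. Block $k$ consists of one *inner* cell and the two *outer* sites adjacent to it. Its sites, in the order $B,A,B,A$, carry the potentials

$$
(-p_k,\;q_k,\;-q_k,\;p_k). \tag{3}
$$

Unless stated otherwise, every second cell is an inner cell, so the blocks tile the chain. We write $c$ for the hopping within an inner cell. It equals $t$ except in Result 5.

Let $P(\tau)$ be the Fermi projector, and let $\Theta$ project onto the sites to the left of some bond. The charge carried leftwards across that bond in one adiabatic cycle is

$$
Q=2\,{\rm Re}\oint d\tau\;{\rm Tr}\big(P\,\partial_\tau P\,[\Theta,P]\big). \tag{4}
$$

We use four standard facts about gapped cycles of bounded short-range Hamiltonians [1,2,15,16].

1. $Q$ is an integer and does not depend on the bond. It is additive over decoupled chains and vanishes for decoupled finite clusters.
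2. $Q$ is unchanged by continuous deformations that keep the gap open.
3. If cycles with a common gap and common bounds on $H$ and $\partial_\tau H$ converge matrix element by matrix element, their charges converge. This follows from Eq. (4), because $P$ decays exponentially.
4. A clean RM chain with staggered potential $m$, intracell hopping $t\ge0$ and intercell hopping $w>0$ is gapless only at $m=0$, $t=w$. Its $Q$ is the winding number of $m+i(t-w)$ around zero.

*Topological phase transition.-* We first take $q_k=-p_k=\lambda\xi_k$ with $\xi_k=\pm1$. Each block then carries

$$
\lambda\,\xi_k\,(+1,+1,-1,-1). \tag{5}
$$

For independent fair signs, this is a random potential with zero mean on every site. Define

$$
F=(\Delta+it)^2+1-\lambda^2,\qquad R=\Delta^2+t^2+1-\lambda^2. \tag{6}
$$

**Result 1.** *Let $t>0$. If $F\neq0$ and $R\ne0$, the chain with potential (5) is gapped for every sign sequence. If $F=0$ or $R=0$, it is almost surely gapless for independent fair signs. The gapless set is therefore exactly*

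$$
\{\Delta=0,\ t^2+\lambda^2=1\}\;\cup\;\{\lambda^2=1+t^2+\Delta^2\}. \tag{7}
$$

Reflection combined with a sign change on one sublattice sends $H$ to $-H$ and reverses the order of the blocks. The density of states is thus even, and $E=0$ corresponds to half filling.

The proof has three steps, and the first two hold for any bounded $p_k,q_k$.

The first step eliminates the inner cells. Split $H$ into outer and inner parts $H_o$, $H_i$ with coupling $U$. Put $x=\Delta+p_k$ and $y=\Delta+q_k$. An inner cell has Hamiltonian $y\sigma_z-c\sigma_x$, whose square is $y^2+c^2>0$. Hence $H$ is gapped exactly when the Schur complement $H_e=H_o-UH_i^{-1}U^\dagger$ is gapped.

The operator $H_e$ describes a chain of dimers. Dimer $k$ has energies $(-m_k,m_k)$ on its $(B,A)$ sites and internal hopping $w_k$, where

$$
m_k=x+g_c(y),\qquad w_k=\frac{c}{y^2+c^2},\qquad g_c(y)\equiv\frac{y}{y^2+c^2}. \tag{8}
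$$

Neighboring dimers are linked by a hopping $T$, which here equals $t$. Signs of hoppings are removed by a fixed gauge transformation.

The second step is a gap criterion. Write $H_e=D+L$, where $D$ contains the dimers and $L$ the links, and let $\Gamma=\pm1$ on $A$ and $B$. Then

$$
D^2=m_k^2+w_k^2,\qquad L^2=T^2,\qquad \{\Gamma,H_e\}=2m_k, \tag{9}
$$

where a quantity with index $k$ acts by multiplication on dimer $k$. Attach to each dimer the complex number

$$
Z_k=w_k^2+(m_k+iT)^2. \tag{10}
$$

For the Hermitian operator $K=\cos\varphi\,(D-L)+2T\sin\varphi\,\Gamma$, Eq. (9) gives the identity

$$
\tfrac12\{K,H_e\}={\rm Re}\,(e^{-i\varphi}Z_k). \tag{11}
$$

Suppose the convex hull of the $Z_k$ lies at a distance $d>0$ from the origin. Then some $\varphi$ makes the right side at least $d$ for all $k$. It follows that $d\|\psi\|^2\le{\rm Re}\langle K\psi|H_e\psi\rangle\le\|K\|\,\|\psi\|\,\|H_e\psi\|$, so $H_e$ is gapped. Block inversion gives the explicit bound

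$$
\|H^{-1}\|\le \frac1c+\Big(1+\frac1{c^2}\Big)\frac{\|D\|+3T}{d}. \tag{12}
$$

The third step evaluates $Z_k$ for the potential (5), where $c=T=t$, $x=\Delta-\lambda\xi_k$ and $y=\Delta+\lambda\xi_k$. Since $m_k\pm iw_k=x+1/(y\mp it)$,

$$
Z_k=\frac{[(x+it)(y+it)+1]\,[(x+it)(y-it)+1]}{y^2+t^2}=\frac{F\,(R+2i\lambda t\,\xi_k)}{y^2+t^2}. \tag{13}
$$

The factor $F$ does not depend on the random sign, which is what makes the model solvable. If $F\ne0$ and $R\neq0$, the two possible values of $Z_k$ lie in a common open half-plane. The chain is then gapped.

If $F=0$, then $m_k=0$ and $w_k=t$ for all $k$, so $H_e$ is a uniform gapless chain. In the language of random dimer and polymer models [17], $E=0$ is then a critical energy.

For the remaining case $R=0$, $F\ne0$, we use the zero-energy transfer matrix of $H_e$. It maps $(\psi^B_k,\psi^A_{k-1})$ to $(\psi^B_{k+1},\psi^A_k)$ and equals $-M_k$, where

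$$
M_k=\frac1{w_kT}\begin{pmatrix}m_k^2+w_k^2&m_kT\\ m_kT&T^2\end{pmatrix}.
$$

This matrix is positive with unit determinant. Its traceless part is a positive multiple of ${\rm Re}Z_k\,\sigma_z+{\rm Im}Z_k\,\sigma_x$. At $R=0$ the two values of $Z_k$ are antiparallel. The two matrices are therefore $\exp(\pm\ell_\pm\,\hat n\cdot\boldsymbol\sigma)$, with a common unit vector $\hat n$ and $\ell_\pm>0$.

Now choose each sign opposite to the running sum of the exponents. The sums stay bounded, so the solutions along this sequence neither grow nor decay. Every finite piece of the sequence occurs almost surely in the random chain. Smoothly truncated solutions on longer and longer pieces are approximate zero modes, so $0$ is in the spectrum. This proves Result 1.

*Thouless charge pumping.-* The numbers $Z_k$ also determine the pumped charge. We first note that eliminating sites does not change $Q$. Indeed, the operators

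$$
\begin{pmatrix}H_e+\eta^2UH_i^{-1}U^\dagger&\eta U\\ \eta U^\dagger&H_i\end{pmatrix},\qquad 0\le\eta\le1,
$$

all have Schur complement $H_e$. They join $H$ to $H_e\oplus H_i$ without closing the gap, and the clusters in $H_i$ pump nothing.

**Winding rule.** *If the closed convex hull of the $Z_k$ avoids the origin throughout a cycle, then $Q$ is the winding number of $Z_0$.*

To see this, move each pair $(m_k,\,m_k^2+w_k^2)$ linearly to its value at $k=0$. Convexity of $m\mapsto m^2$ keeps $w_k^2$ positive. Each $Z_k$ is affine in this pair, so it stays in the hull and the gap stays open. The end point is a clean RM chain. There

$$
Z_0=[m_0+i(T+w_0)]\,[m_0+i(T-w_0)].
$$

The first factor stays in the upper half-plane. The winding of the second is $Q$, by fact 4.

*Disorder induced Thouless pumping.-* Along a cycle that avoids the set (7), $R$ keeps its sign. Only $F$ can then wind in Eq. (13). With $\zeta=\Delta+it$ we have $F=\zeta^2+1-\lambda^2$. For $\lambda<1$ this has one simple zero in the upper half-plane, at $\zeta=i\sqrt{1-\lambda^2}$, and for $\lambda\ge1$ it has none. The cycle (2) runs counterclockwise in $\zeta$. This proves the following.

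**Result 2.** *For the potential (5) and any sign sequence, a cycle with $t>0$ that avoids the set (7) pumps a charge equal to the winding number of $F$. The strength $\lambda$ may also be modulated. In particular, at fixed $\lambda$ the cycle (2) with $0<t_{\min}<t_{\max}<1$ has $Q=1$ for*

$$
\sqrt{1-t_{\max}^2}<\lambda<\sqrt{1-t_{\min}^2}, \tag{14}
$$

*and $Q=0$ at every other $\lambda$ for which it avoids the set (7).*

For the cycle of Ref. [10], $(J,\delta_0,\Delta_0)=(0.75,0.2,0.5)$, the window is $0.312\ldots<\lambda<0.835\ldots$. The chain and the drive are the same as there, but the potential is now random. The effect needs no fine tuning. Any further short-range perturbation with norm below $1/\|H^{-1}\|$, as bounded by Eq. (12), leaves $Q$ unchanged.

The potential (5) is correlated over two cells. One cell would not be enough.

**Result 3.** *Let the pairs $(V_{jA},V_{jB})$ be bounded, independent and identically distributed, with equal means on $A$ and $B$. Let the cycle be a convex curve in $t>0$ that has the point $(\Delta,t)=(0,1)$ in its exterior. If any continuous Fermi level $\mu(\tau)$ stays in a spectral gap, then $Q=0$ almost surely. The same holds for independent pairs $(V_{jB},V_{j+1,A})$.*

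This includes the Anderson model with any bounded distribution. The proof uses the rare-region argument familiar from random spectra [18]; Ref. [14] uses a similar argument to produce pseudo-gaps.

Let $(u,v)$ be any point in the support of the potentials on $A$ and $B$. Almost surely, suitable translates of the chain converge elementwise to the chain with $V_A\equiv u$ and $V_B\equiv v$. The inequality $\|(H-\mu)\psi\|\ge\epsilon\|\psi\|$ passes to this limit. By facts 1 and 3, the limit has the same $Q$.

The limit is a clean RM chain with $\Delta$ shifted by $(u-v)/2$ and a constant energy offset. If $Q\ne0$, then $\mu$ lies between its two bands and the cycle encloses the point $((v-u)/2,\,1)$. This holds for every $(u,v)$ in the support. By convexity the cycle encloses the mean of these points, which is $(0,1)$. This is a contradiction.

*Pumping at strong disorder.-* We now let $q_k=\lambda\xi_k$ take continuous values. We choose $p_k$ to cancel the level shift $g_c(q_k)$ in Eq. (8), so that the onsite disorder acts on the outer sites as hopping disorder. Since $g_c$ is odd, the potential still has zero mean when $\xi_k$ is symmetrically distributed. It vanishes at $\lambda=0$.

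We first keep the drive (2) on every cell and spread the blocks out. Let $n\ge2$ cells separate consecutive inner cells, with $V=0$ outside the blocks.

**Result 4.** *Fix a cycle (2) with $0<t_{\min}<t_{\max}<1$, and fix $0<a\le1$. Let $p_k=-g_1(q_k)$ and $a\le|\xi_k|\le1$. For all sufficiently large $n$ and every such sequence $\xi_k$, the cycle is gapped and has $Q=1$ whenever*

$$
\frac2a\,t_{\max}^{-(n-1)/2}\le\lambda\le\frac12\,t_{\min}^{-(n-1)/2}. \tag{15}
$$

The ratio of the two ends of this window grows exponentially with $n$. The window is thus arbitrarily wide, even for the cycle of Ref. [10].

For the proof we also eliminate the $2(n-1)$ clean sites between consecutive blocks. Their Hamiltonian is $h+\Delta\Gamma$, where $h$ has bonds $1,t,1,\dots,t,1$. Its $n-1$ positive eigenvalues satisfy $e_i\ge1-t$ and $\prod_i e_i=1$, and

$$
(h+\Delta\Gamma)^{-1}=(h+\Delta\Gamma)(h^2+\Delta^2)^{-1}.
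$$

By mirror symmetry, the elimination adds the same quantity $\Sigma$ to every $m_k$. The link $T$ is $t^2$ times the corner element of the inverse, in absolute value. We obtain

$$
0\le\frac{\Sigma}{\Delta}\le\frac{t^2}{(1-t)^2},\qquad T=\frac{t^n}{\prod_i(1+\Delta^2/e_i^2)} .
$$

In the window (15), $\lambda\to\infty$ as $n\to\infty$, and $n=O(\ln\lambda)$. The estimates below are uniform in $k$, $\tau$ and the sequence. From $g_t(q)-g_1(q)=O(q^{-3})$ and $g_t'(q)=O(q^{-2})$ we get

$$
m_k=\Delta\,[1+O(\lambda^{-2})]+\Sigma+O(\lambda^{-3}),\qquad w_k=\frac{t}{q_k^2}\,[1+o(1)].
$$

For $|\Delta|\ge\lambda^{-5/2}$, every $m_k$ has the sign of $\Delta$, and so does ${\rm Im}Z_k$.

The rest of the cycle consists of two short arcs around $\tau=0$ and $\tau=\pi$. On them $m_k=o(w_k)$, and $t$ differs from $t_{\min}$ or $t_{\max}$ by $O(\lambda^{-5})$. Hence

$$
\frac{T}{\sqrt{m_k^2+w_k^2}}=q_k^2\,t^{\,n-1}\,[1+o(1)].
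$$

By Eq. (15), this ratio is at most $\frac14+o(1)$ near $\tau=0$ and at least $4-o(1)$ near $\tau=\pi$. Thus all the $Z_k$ pass together through the right, upper, left and lower half-planes, in that order. The winding rule gives $Q=1$.

The upper end of the window can be removed altogether. We return to blocks that tile the chain and hold the inner hopping $c$ fixed, so that only every second intracell bond is driven. The clean critical point is then $t=1/c$.

**Result 5.** *Let $c>1/\sqrt8$, let $q_k$ be any bounded real sequence, and let $p_k=-g_c(q_k)$. Define*

$$
t_+=\lim_{\ell\to\infty}\sup_k\Big(\prod_{i=k+1}^{k+\ell}\frac{c}{c^2+q_i^2}\Big)^{1/\ell},
$$

*and define $t_-$ in the same way with $\inf$. For $t\ge0$, the chain is gapless exactly when $\Delta=0$ and $t_-\le t\le t_+$. On any gapped cycle, $Q$ is the winding number of $\Delta+i(t-t_+)$. The strength $\lambda$ in $q_k=\lambda\xi_k$ may also be modulated.*

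To prove this, note that $m_k=\Delta+g_c(q_k+\Delta)-g_c(q_k)$ and $g_c'\ge-1/(8c^2)$. Therefore

$$
m_k/\Delta\ge1-\frac1{8c^2}>0 .
$$

For $\Delta\neq0$, the anticommutator $\{\Gamma,H_e\}=2m_k$ is then strictly definite, and the chain is gapped.

For $\Delta=0$, all $m_k$ vanish. Then $H_e$ is invertible exactly when $W+tS$ is, where $W={\rm diag}(w_k)$ and $S$ is the shift. The spectrum of the invertible weighted shift $S^{-1}W$ is the annulus $t_-\le|z|\le t_+$ [19]. This gives the gapless set. It is a uniform version of the geometric-mean criterion for chiral chains [20].

Finally, deform $m_k\to(1-\eta)m_k+\eta\Delta$ and $w_k\to w_k^{1-\eta}t_+^{\eta}$. For $\Delta\ne0$ the $m_k$ keep their sign. For $\Delta=0$ the gapless interval only shrinks. The end point is a clean RM chain with intercell hopping $t_+$, and fact 4 gives $Q$. If $\lambda$ is modulated, this deformation is still continuous, because $\ln w_k$ is Lipschitz in $\lambda$ uniformly in $k$.

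We give three applications.

(a) *Quasiperiodic disorder.* Let $q_k=\lambda\cos(2\pi\beta k+\phi)$, with any irrational $\beta$. Averages along the orbit converge uniformly to the phase average, and the phase average of $\ln(c^2+\lambda^2\cos^2\theta)$ is $2\ln[(c+\sqrt{c^2+\lambda^2})/2]$. Hence

$$
t_-=t_+=\frac{4c}{\big(c+\sqrt{c^2+\lambda^2}\,\big)^2}. \tag{16}
$$

The gap closes at a single point of the $(\Delta,t)$ plane for every $\lambda$. Take the cycle (2) with $t_{\min}=0$ and $t_{\max}<1/c$. Then $Q=0$ for $\lambda<\lambda_c$, and **$Q=1$ for all $\lambda>\lambda_c$**, where

$$
\lambda_c^2=\frac{4c}{t_{\max}}-4c\sqrt{\frac{c}{t_{\max}}}. \tag{17}
$$

For example, $c=1$ and $t_{\max}=1/4$ give $\lambda_c=2\sqrt2$.

(b) *Random disorder.* Let $a\le|\xi_k|\le1$, with any distribution. Then $0<t_-\le t_+\le c/(c^2+a^2\lambda^2)$. The same cycle has $Q=1$ for every realization and all $\lambda>a^{-1}\sqrt{c/t_{\max}-c^2}$.

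(c) *Modulated disorder.* The second protocol of Ref. [10] keeps the hoppings fixed and drives $\lambda$ and $\Delta$. Take the sequence in (a) and set $t=c$ with $1/\sqrt8<t<1$, so that the hoppings are those of an ordinary dimerized chain. By Eq. (16), the only gapless point in the half-plane $\lambda\ge0$ is $\Delta=0$, $\lambda=2\sqrt{1-t}$. Every simple loop around it pumps one particle, however large the loop is.

*The staggered quasiperiodic chain.-* The potential of Ref. [10] is not of the form (3). It can be written as $V_{jA}=\lambda v_A(\theta_j)$ and $V_{jB}=\lambda v_B(\theta_j)$, with

$$
v_{A,B}(\theta)=\cos(\theta\mp\pi\beta),\qquad \theta_{j+1}=\theta_j+\alpha,\qquad \alpha=4\pi\beta+\pi .
$$

**Result 6.** *Let $\beta$ be irrational, and set $\kappa=-1/(4\cos2\pi\beta)$ and $z=\Delta+i(t-1+\kappa\lambda^2)$. There are constants $C,r>0$ such that, for $0\le\lambda<r$, every cycle with $C\lambda^3<|z|<r$ is gapped, and its $Q$ is the winding number of $z$.*

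The inverse golden mean gives $\kappa\approx0.339$. For small $\epsilon$, a circle of radius $\epsilon/2$ around $(\Delta,t)=(0,1-\epsilon)$ is trivial in the clean chain but pumps at $\lambda=\sqrt{\epsilon/\kappa}$.

The proof uses the standard averaging step for quasiperiodic transfer matrices, followed by an invariant cone [21]. Put $\delta=t-1$, $\rho=|\delta|+|\Delta|$, $\varepsilon_A=\lambda v_A+\Delta$ and $\varepsilon_B=\lambda v_B-\Delta$. The zero-energy transfer matrix acting on $(\psi^A_j,\psi^B_{j-1})$ is $-M$, where

$$
M=\frac1t\begin{pmatrix}t^2-\varepsilon_A\varepsilon_B&\varepsilon_B\\-\varepsilon_A&1\end{pmatrix}=1+\delta\sigma_z-\Delta\sigma_x+\lambda N-\lambda^2\,{\rm diag}(v_Av_B,0)+O(\lambda\rho+\rho^2).
$$

Define

$$
N=\begin{pmatrix}0&v_B\\-v_A&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&y_B\\-y_A&0\end{pmatrix},\qquad y_{A,B}=\frac{\sin(\theta\mp\pi\beta-\alpha/2)}{2\sin(\alpha/2)},
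$$

so that $Y(\theta+\alpha)-Y(\theta)=N(\theta)$. The matrix $NY-{\rm diag}(v_Av_B,0)$ is diagonal, and its mean over $\theta$ is

$$
\frac{\sin(2\pi\beta-\alpha/2)}{4\sin(\alpha/2)}\,\sigma_z=\kappa\sigma_z .
$$

Its oscillating part contains only $e^{\pm2i\theta}$. Since $e^{2i\alpha}\ne1$, that part equals $Y_2(\theta+\alpha)-Y_2(\theta)$ for a bounded real matrix $Y_2$. With $X=1+\lambda Y+\lambda^2Y_2$ we find

$$
\tilde M\equiv X(\theta+\alpha)^{-1}MX(\theta)=1+G+O(\lambda^3+\lambda|z|+|z|^2),\qquad G=(\delta+\kappa\lambda^2)\sigma_z-\Delta\sigma_x .
$$

Here $G^2=|z|^2$. For large $C$ and small $r$, the error is a small fraction of $|z|$, and so $\tilde M^{\mathsf T}G\tilde M-G\ge|z|^2$.

Along any solution, the form $\Psi^{\mathsf T}G\Psi$ thus increases at each step by at least $|z|$ times its absolute value, and strictly if $\Psi\neq0$. Every nonzero solution therefore grows exponentially in at least one direction. The same estimate holds for all energies close to zero. Almost every energy, with respect to the spectral measure, has a polynomially bounded solution [22]. Hence $H$ is gapped.

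Lowering $\lambda$ to zero at fixed $z(\tau)$ preserves the hypotheses, and fact 4 then gives $Q$.

*Conclusions.-* We have shown that random onsite disorder can turn a trivial single cycle of the RM chain into a quantized pump, with the exact phase diagram (7). Correlations over two cells suffice, and for convex cycles correlations within one cell do not. The pumping window can be made arbitrarily wide with the standard drive, and unbounded when alternate intracell bonds are driven.

The mechanism lies in the correlations of the potential. It works for every sequence of blocks, including periodic ones, and the argument for Result 3 shows that a gapped pump built from independent blocks must share its charge with such periodic sequences.

Our results have three limitations:

- They concern the adiabatic limit. In application (a), the level closest to $E=0$ at $\tau=0$ lies within $c/(c^2+\lambda^2)$ of it, so the drive must slow down as the disorder grows.
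- Result 3 concerns spectral gaps and says nothing about mobility gaps.
- Result 6 covers the potential of Ref. [10] only at weak coupling.

Natural next steps are to include interactions and to look for blocks that induce $|Q|>1$.

**References**

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[3] S. Nakajima *et al.*, Nat. Phys. **12**, 296 (2016); M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016).

[4] A. L. C. Hayward, E. Bertok, U. Schneider, and F. Heidrich-Meisner, Phys. Rev. A **103**, 043310 (2021).

[5] J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Phys. Rev. Lett. **102**, 136806 (2009); C. W. Groth *et al.*, Phys. Rev. Lett. **103**, 196805 (2009).

[6] S. Nakajima *et al.*, Nat. Phys. **17**, 844 (2021).

[7] Y.-P. Wu, L.-Z. Tang, G.-Q. Zhang, and D.-W. Zhang, Phys. Rev. A **106**, L051301 (2022).

[8] Y. Liu *et al.*, arXiv:2401.01530.

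[9] S. Huang, Y.-Q. Zhu, and Z. Li, arXiv:2404.18491.

[10] A. Padhan and T. Mishra, arXiv:2312.16568.

[11] D.-W. Zhang and L.-Z. Tang, arXiv:2601.13619.

[12] E. Gottlob, D. S. Borgnia, R.-J. Slager, and U. Schneider, arXiv:2407.07049.

[13] S.-N. Liu *et al.*, arXiv:2202.11905; M. Mannaï *et al.*, arXiv:2601.14769.

[14] G. Bal, arXiv:2610.38150.

[15] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982); J. K. Asbóth, L. Oroszlány, and A. Pályi, *A Short Course on Topological Insulators* (Springer, 2016).

[16] S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, arXiv:1810.07351; A. Kapustin and N. Sopenko, arXiv:2006.14151.

[17] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990); S. Jitomirskaya, H. Schulz-Baldes, and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

[18] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[19] A. L. Shields, "Weighted shift operators and analytic function theory," in *Topics in Operator Theory* (AMS, 1974).

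[20] I. Mondragon-Shem, T. L. Hughes, J. Song, and E. Prodan, Phys. Rev. Lett. **113**, 046802 (2014).

[21] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992); M. Wojtkowski, Ergodic Theory Dynam. Systems **5**, 145 (1985).

[22] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators* (AMS, 1968).
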